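\documentclass{achemso}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\def\gap{\Delta E_\mathrm{HL}}
\def\cgap{\Delta \overline{E}_\mathrm{HL}}
\def\cE{\overline{E}}

\title{Certified Screening of Spin-Crossover Materials with Equivariant Ligand Self-Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graph-network screening has been reported to enrich spin-crossover candidates
four-fold, with a mean absolute error of 360~meV. It loses half or more of the
candidates and offers no guarantee for an individual complex. We construct a
screen with such guarantees for the multi-orbital Anderson model of a metal ion
bound to closed-shell ligands. A comparison theorem for spin-state energies shows
that a short equivariant descriptor determines the switching energy throughout
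the range of interest. The error bound is explicit, decays exponentially with the
descriptor length, and is independent of molecular size and interaction strength.
For illustrative energy scales, 180 numbers per geometry give 17~meV. The
resulting classifier loses no candidate and retains only complexes within 34~meV
of the target window. We also find the exact order of the worst-case error of
predictions from a fixed number of coordination shells, which sets an error floor
for message-passing networks. The results are analytical and have not been
benchmarked against density functional data.
\end{abstract}

\maketitle

\section{Introduction}

A $3d^4$ to $3d^7$ ion can have two nearly degenerate spin states when the
splitting imposed by its ligands balances the cost of pairing electrons. Heat,
light, or pressure then switches the complex between them, which makes these
materials attractive for memories and sensors.\cite{GG} The controlling quantity
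is the difference $\gap=E_\mathrm{HS}-E_\mathrm{LS}$ between the relaxed high-spin
(HS) and low-spin (LS) energies. Useful values are of order 100~meV, while the
values found across a structural database spread over several eV.

Machine learning is the usual way to search such databases. Albavera-Mata et
al.\cite{AM} trained a one-layer equivariant graph network on a set of 1,439
materials and targeted the window $-200\le\gap\le500$~meV. Their test mean
absolute error was 360~meV. On the 1,296 training systems, their classifier found
81 of the 167 candidates, with 64 false positives. This is a precision of 56\,\%,
a 4.3-fold enrichment, at a recall of 49\,\%. Their preferred operating point on
the test set had about 80\,\% precision and 35\,\% recall. They also observed that
the error stops improving beyond five coordination shells.

More recently, Jose et al.\cite{Jose} reached 82\,\% recall for metal-organic
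frameworks by active learning, with a wider window. Random audits of a library
can control the expected fraction of false discoveries\cite{JC,Polat} or bound the
number of missed candidates.\cite{AS} Such guarantees are statistical. They do
not say whether a particular complex was rightly discarded.

A guarantee for each complex has to come from a Hamiltonian. A standard choice
treats the metal $d$ shell with its full interaction and the ligands as
independent electrons. This multi-orbital Anderson model underlies multiplet
ligand-field theory\cite{HZA} and dynamical mean-field studies of spin
crossover.\cite{CMM} Bravyi and Gosset\cite{BG} proved that its ground state can
be compressed, and polynomial-time algorithms for its ground-state energy are now
known.\cite{Arun,Jiang} Screening, however, needs the lowest energy of a
prescribed and possibly excited spin state, with error constants that are small
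on the scale of the window. The influence of distant atoms has been bounded for
independent-electron insulators,\cite{PK,OTC,TCO} but we know of no sharp result
for the spin gap of a strongly correlated center.

This work supplies both ingredients for ligands with an energy gap. We first
prove that spin-state energies are monotone functions of two ligand
self-energies. We use that fact to enclose $\gap$ in a narrow interval and to
build a classifier with perfect recall within the model. We then show that no
message-passing network of fixed depth can be made arbitrarily accurate on the
same class of complexes.

\section{Methodology}

We consider $m$ metal orbitals, with $m=5$ for a $d$ shell, and any finite number
of ligand orbitals. In the eigenbasis of the ligand one-electron matrix $h$, with
eigenvalues $\omega_k$, the Hamiltonian is
\begin{equation}\label{eq:H}
 H=H_d+\sum_{k\sigma}\omega_k\bigl(c^\dagger_{k\sigma}c_{k\sigma}
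 -\theta(-\omega_k)\bigr)
 +\sum_{k\sigma}\bigl(c^\dagger_{k\sigma}\hat v_{k\sigma}
 +\hat v^\dagger_{k\sigma}c_{k\sigma}\bigr),
 \qquad \hat v_{k\sigma}=\sum_{a=1}^m V_{ka}d_{a\sigma},
\end{equation}
where $\theta$ is the step function. The operator $H_d$ is any Hamiltonian of the
metal orbitals that conserves electron number and is invariant under spin
rotations. It contains the multiplet interaction, the electrostatic crystal field,
and a constant for the ligand and nuclear energies. We write $\Gamma=V^\dagger V$.

Orbital energies are measured from a chemical potential in the ligand gap, and we
assume throughout that
\begin{equation}\label{eq:range}
 0<g\le|\omega_k|\le W,\qquad g<W.
\end{equation}
The closed ligand shell fills the negative levels. The charge number of a state
is its electron count minus that of this shell.

A sector $\mathcal S$ consists of all states whose charge number and total spin
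lie in a prescribed set. For Fe$^{2+}$, the LS and HS sectors have charge number
six and spins 0 and 2. Let $E_\mathcal S$ be the lowest energy in the sector and
$E_0$ the lowest energy overall. Precise values far outside the window are
irrelevant to screening, so we fix a cutoff $0<D<g$ and define the capped energies
\begin{equation}\label{eq:cap}
 \cE_\mathcal S=\min(E_\mathcal S,\,E_0+D),\qquad
 \cgap=\cE_\mathrm{HS}-\cE_\mathrm{LS}.
\end{equation}
We call a complex regular if its LS or HS state is the overall ground state. For
a regular complex, $\cgap$ is $\gap$ truncated to $[-D,D]$.

To include structural relaxation, we let $H_d$, $h$, and $V$ depend continuously
on a geometry $X$ in a compact set on which Eq.~\eqref{eq:range} holds. Each of
$E_\mathcal S$ and $E_0$ is minimized over $X$ separately. Since minima commute,
\begin{equation}\label{eq:relax}
 \min\Bigl(\min_X E_\mathcal S(X),\ \min_X E_0(X)+D\Bigr)
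 =\min_X\cE_\mathcal S(X).
\end{equation}
An error bound on capped energies that holds at every geometry therefore holds
for the relaxed ones.

The ligands are described by two $m\times m$ self-energies, one for the empty
levels and one for the filled levels,
\begin{equation}\label{eq:sigma}
 \Sigma^\pm(x)=V_\pm^\dagger(h_\pm+x)^{-1}V_\pm,\qquad x\ge-D.
\end{equation}
Here $h_\pm$ and $V_\pm$ are the restrictions of $|h|$ and $V$ to the levels with
$\pm\omega_k>0$. These matrices rotate like operators on the $d$ shell, do not
depend on the labeling of atoms, and add over ligands that are not coupled to one
another. Resolvents have been used before as equivariant network
features.\cite{MFN}

We sample them at $K$ nodes taken from Zolotarev's extremal rational function. For
the intervals $[-\alpha,-1]$ and $[1,\alpha]$, that function has $K$ simple poles
inside the first and $K$ simple zeros inside the second. Its largest modulus on
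the second interval is at most $4\exp(-\pi^2K/\ln4\alpha)$ times its smallest
modulus on the first.\cite{BT} A M\"obius map carries these intervals to
$[-\infty,D]$ and $[g,W]$ when $(1+\alpha)^2/(4\alpha)=\gamma$, where
$\gamma=(W-D)/(g-D)$. This implies $\alpha\le4\gamma$. We thus have a function
$\rho(\lambda)=\prod_{j=1}^K(\lambda-\lambda_j)/(\lambda+x_j)$, with distinct
$x_j>-D$, such that
\begin{equation}\label{eq:zol}
 \left|\frac{\rho(\lambda)}{\rho(-x)}\right|^2\le
 r_K\equiv16\exp\!\left(-\frac{2\pi^2K}{\ln16\gamma}\right)
 \qquad(g\le\lambda\le W,\ x\ge-D).
\end{equation}
We take $K$ large enough that $r_K<1$. The descriptor consists of $\Sigma^\pm$ and
$d\Sigma^\pm/dx$ at the nodes $x_j$. For five real orbitals it has $60K$ entries.

The prediction is made in an active space. Let $\mathcal K_\pm$ be spanned by the
columns of $Y_j=(h_\pm+x_j)^{-1}V_\pm$ for $j=1,\dots,K$. Projecting $h$ and $V$
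onto $\mathcal K_+\oplus\mathcal K_-$ gives a model of the form \eqref{eq:H} that
has at most $m+2mK$ orbitals and still obeys Eq.~\eqref{eq:range}. We mark its
properties with the superscript $(K)$. This is a rational Krylov
projection,\cite{KDZ} related to the particle and hole baths of energy-weighted
embedding.\cite{FB} For each sign, the resolvent identity gives
\begin{equation}
 Y_i^\dagger Y_j=\frac{\Sigma(x_j)-\Sigma(x_i)}{x_i-x_j},\qquad
 Y_i^\dagger h_\pm Y_j=\Sigma(x_i)-x_jY_i^\dagger Y_j,\qquad
 Y_i^\dagger V_\pm=\Sigma(x_i),
\end{equation}
with $Y_i^\dagger Y_i=-\Sigma'(x_i)$. Hence $H_d$ and the descriptor fix the
active-space model up to a change of basis. No parameter is trained.

\section{Results and discussion}

We begin by comparing two ligand environments of the same ion at a fixed
geometry. An inequality between matrices means that their difference is positive
semidefinite.

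\begin{theorem}\label{th:comp}
Let A and B share the same $H_d$ and satisfy Eq.~\eqref{eq:range}. Each hypothesis
below is assumed for both signs and all $x\ge-D$. For every sector:
\begin{enumerate}
\item[(a)] If $\Sigma_A^\pm\le\Sigma_B^\pm$, then
 $\cE_\mathcal S^B\le\cE_\mathcal S^A$.
\item[(b)] If $-M\le\Sigma_B^\pm-\Sigma_A^\pm\le M$ for a fixed matrix $M$, then
 $|\cE_\mathcal S^B-\cE_\mathcal S^A|\le2\tr M$.
\item[(c)] If $(1-r)\Sigma_B^\pm\le\Sigma_A^\pm\le\Sigma_B^\pm$ with $0\le r<1$,
 then
 \[0\le\cE_\mathcal S^A-\cE_\mathcal S^B\le\tr\sqrt{\Gamma_B}\,\ln\frac1{1-r}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
The argument combines coupling-constant integration with the pull-through formula
of quantum field theory.\cite{BFS} Attach both sets of ligands to the ion, with
couplings $\sqrt{1-t}\,V_A$ and $\sqrt t\,V_B$, and call the result $H(t)$. At
$t=0$ the ligands B are decoupled. Their closed shell has zero energy, spin, and
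charge number, and each of their other states costs at least $g>D$. The capped
energies of $H(0)$ are therefore those of A. Likewise, those of $H(1)$ are those
of B.

The function $\cE_\mathcal S(t)$ is continuous on $[0,1]$ and locally Lipschitz in
the interior. Fix an interior $t$ at which it is differentiable. Let $\psi$ be a
normalized lowest state of the sector if $E_\mathcal S\le E_0+D$, and an overall
ground state otherwise. In both cases its eigenvalue $E$ satisfies $H-E\ge-D$. The
function $\langle\psi|H(t')|\psi\rangle$, increased by $D$ in the second case, lies
above $\cE_\mathcal S(t')$ and touches it at $t'=t$. Thus
$d\cE_\mathcal S/dt=\langle\psi|dH/dt|\psi\rangle$, even if the level is degenerate.

Commuting a ligand operator through $H$ gives
\begin{align*}
 (H-E+|\omega_k|)\,c_{k\sigma}\psi&=-\hat v_{k\sigma}\psi &&(\omega_k>0),\\
 (H-E+|\omega_k|)\,c^\dagger_{k\sigma}\psi&=\hat v^\dagger_{k\sigma}\psi
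 &&(\omega_k<0),
\end{align*}
where $\hat v$ now includes the $t$-dependent factor. The operator on the left is
at least $g-D>0$, so it can be inverted. The expectation of the hybridization term
of level $k\sigma$ is then
\begin{equation}\label{eq:pull}
 \langle c^\dagger\hat v+\hat v^\dagger c\rangle=
 \begin{cases}
 -2\langle\hat v^\dagger(H-E+|\omega_k|)^{-1}\hat v\rangle,&\omega_k>0,\\
 -2\langle\hat v\,(H-E+|\omega_k|)^{-1}\hat v^\dagger\rangle,&\omega_k<0.
 \end{cases}
\end{equation}
Let $\Pi(dx)$ be the spectral projection of $H-E$, and define the removal and
addition spectra
\[
 P^+_{ba}(dx)=\sum_\sigma\langle d^\dagger_{a\sigma}\Pi(dx)d_{b\sigma}\rangle,
 \qquad
 P^-_{ba}(dx)=\sum_\sigma\langle d_{b\sigma}\Pi(dx)d^\dagger_{a\sigma}\rangle .
\]
These are positive matrix measures on $x\ge-D$. By the anticommutation relations,
their total masses add to twice the identity. Put
$F[\Sigma]=\sum_\pm\int\tr[\Sigma^\pm(x)P^\pm(dx)]$. Summing Eq.~\eqref{eq:pull}
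shows that the hybridization energies with A and B are $-2(1-t)F[\Sigma_A]$ and
$-2tF[\Sigma_B]$. Differentiation of $H(t)$ multiplies these by $-1/[2(1-t)]$ and
$1/(2t)$, respectively, so that
\begin{equation}\label{eq:key}
 \frac{d\cE_\mathcal S}{dt}=-F[\Sigma_B-\Sigma_A].
\end{equation}
Integration gives (a) from the positivity of $P^\pm$ and (b) from their total mass.

For (c), let $\Sigma_t=(1-t)\Sigma_A+t\Sigma_B$, and define $\Gamma_t$ in the same
way. The hypothesis gives
\[
 0\le\Sigma_B-\Sigma_A\le r\Sigma_B\le\frac{r}{1-r+rt}\,\Sigma_t .
\]
It also gives $\Gamma_t\le\Gamma_B$, because $x(\Sigma^++\Sigma^-)\to\Gamma$ as
$x\to\infty$. For each spin, the nonzero one-electron eigenvalues of the
hybridization term are plus and minus the singular values of the coupling matrix.
Its many-electron norm is therefore $2\tr\sqrt{\Gamma_t}$. Its expectation is
$-2F[\Sigma_t]$, whence $F[\Sigma_t]\le\tr\sqrt{\Gamma_B}$. The claim follows from
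Eq.~\eqref{eq:key} and $\int_0^1r\,dt/(1-r+rt)=-\ln(1-r)$.
\end{proof}

The interaction enters Eq.~\eqref{eq:key} only through positive measures of known
total mass. This is why the theorem needs neither weak coupling nor a gap between
the many-electron levels, which cross in a spin-crossover complex. We now apply it
to the descriptor.

\begin{theorem}\label{th:main}
Suppose that $\tr\sqrt\Gamma\le\Lambda$ at every geometry considered, and let
$w_K=\Lambda\ln[1/(1-r_K)]$. For any $H_d$ and any number of ligand orbitals, the
fixed-geometry and the relaxed energies satisfy
\begin{equation}\label{eq:main}
 \cE^{(K)}_\mathcal S-w_K\le\cE_\mathcal S\le\cE^{(K)}_\mathcal S,
 \qquad \bigl|\cgap-\cgap^{(K)}\bigr|\le w_K .
\end{equation}
\end{theorem}

\begin{proof}
Fix a sign, a value $x\ge-D$, and a vector $u\in\mathbb C^m$. Put $T=h_\pm+x>0$ and
$b=V_\pm u$. Minimizing a quadratic form over $\mathcal K_\pm$ gives
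\[
 u^\dagger\bigl(\Sigma-\Sigma^{(K)}\bigr)u
 =\min_{z\in\mathcal K_\pm}(T^{-1}b-z)^\dagger\,T\,(T^{-1}b-z)\ge0 .
\]
The minimum is zero if $x$ is a node. Otherwise we use the usual rational trial
vector\cite{KDZ} $z=T^{-1}[1-\rho(h_\pm)/\rho(-x)]b$. The function
$[1-\rho(\lambda)/\rho(-x)]/(\lambda+x)$ vanishes at infinity, and its only poles
are simple ones at the $-x_j$. Partial fractions thus show that
$z\in\mathcal K_\pm$. By Eq.~\eqref{eq:zol}, the quadratic form at this $z$ is at
most $r_K\,b^\dagger T^{-1}b$. Hence $(1-r_K)\Sigma\le\Sigma^{(K)}\le\Sigma$.

Theorem~\ref{th:comp}(c) gives the first statement at each geometry, and
Eq.~\eqref{eq:relax} gives it after relaxation. The LS and HS errors both lie in
$[0,w_K]$, so their difference is at most $w_K$ in magnitude.
\end{proof}

Table~\ref{tab:w} evaluates this bound. Its energy scales are illustrative and are
not fitted to any data set. The value $\Lambda=12$~eV allows, for example,
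couplings of 3~eV for each $e_g$ orbital and 2~eV for each $t_{2g}$ orbital. With a
ligand gap of 3~eV, three nodes suffice for 17~meV. Much less favorable scales cost
only one or two more nodes, since $\gamma$ enters through its logarithm.

\begin{table}
\caption{The error bound $w_K$ in meV, rounded up, for $D=0.8$~eV and
$\Lambda=12$~eV.\label{tab:w}}
\begin{tabular}{ccccc}
\hline
$K$ & descriptor length & active orbitals & $g=1.5$, $W=25$~eV & $g=0.9$, $W=50$~eV\\
\hline
3 & 180 & $\le35$ & 17 & 264\\
4 & 240 & $\le45$ & 0.8 & 29\\
5 & 300 & $\le55$ & 0.04 & 3.3\\
\hline
\end{tabular}
\end{table}

We next turn the interval into a classifier. It takes the place of the tuned
relevance threshold of Ref.~\citenum{AM}. Candidates may be defined by reference
energies from outside the model, so we allow a discrepancy $\eta$ between the
reference and model values of $\gap$.

\begin{corollary}\label{co:screen}
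Consider any library of regular complexes that satisfy the hypotheses of
Theorem~\ref{th:main} and have discrepancies at most $\eta$. With energies in meV,
put $e=w_K+\eta$ and assume $500+2e<D$. Call a complex retained if
$-200-e\le\cgap^{(K)}\le500+e$, and confirmed if $-200+e\le\cgap^{(K)}\le500-e$.
\begin{enumerate}
\item[(a)] Every candidate is retained, and every retained complex lies within
 $2e$ of the window.
\item[(b)] Every confirmed complex is a candidate, and every candidate at least
 $2e$ from both edges of the window is confirmed.
\end{enumerate}
\end{corollary}

\begin{proof}
Truncation to $[-D,D]$ does not increase differences. By Eq.~\eqref{eq:main},
$\cgap^{(K)}$ is therefore within $e$ of the truncated reference energy. All four
claims follow for that truncated energy. They concern intervals contained in
$(-D,D)$, and truncation does not affect membership in such an interval.
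\end{proof}

The retained list thus has a recall of 100\,\%, and the confirmed list has a
precision of 100\,\%. No resemblance to a training set is assumed. Regularity can
itself be tested to within $w_K$, since Eq.~\eqref{eq:main} also applies to $E_0$.

For a comparison of enrichments, take the prevalence $167/1296$ of
Ref.~\citenum{AM}. A nonempty confirmed list attains the largest possible
enrichment, $1296/167\approx7.8$. Suppose next that the mean density of complexes
in the two strips of width $2e$ beside the window is at most $\beta$ times that
inside it. The precision of the retained list is then at least
\begin{equation}\label{eq:prec}
 \frac{700\ \mathrm{meV}}{700\ \mathrm{meV}+4\beta e}.
\end{equation}
Within the model, $\beta=1$ and $e=17$~meV give 91\,\%. That is a seven-fold
enrichment at full recall, compared with the reported 4.3-fold enrichment at
49\,\% recall. Equation~\eqref{eq:prec} also shows how much model error can be
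tolerated. For $\beta=1$ and $D=0.8$~eV, the guaranteed precision exceeds the
reported $81/145$ whenever $e\le138$~meV, and it exceeds 80\,\% whenever
$e\le43$~meV. The recall stays at 100\,\% in both cases.

It remains to ask whether a local graph model could offer the same guarantee. We
fix the geometry and divide an orthonormal set of ligand orbitals into
coordination shells. We assume that $V$ reaches only the first shell and that $h$
connects only equal or adjacent shells. Two complexes agree on $R$ shells if they
have the same $H_d$, the same $V$, and the same block of $h$ on shells $1$ to $R$.

Let $*$ denote the sector of all charge numbers other than the nominal one. For
$\kappa>0$, a complex is $\kappa$-stable if
$\max(E_\mathrm{LS},E_\mathrm{HS})+\kappa\le\cE_*$. Both spin states then lie below
the cap and resist the gain or loss of an electron. Finally, define
\begin{equation}
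 q(s)=\frac{W^2-g^2}{\bigl(\sqrt{W^2-s}+\sqrt{g^2-s}\bigr)^2}<1\quad(s<g^2),
 \qquad q_0=q(0)=\frac{W-g}{W+g}.
\end{equation}

\begin{theorem}\label{th:shell}
Consider pairs of complexes that satisfy Eq.~\eqref{eq:range} and agree on
$R\ge1$ shells.
\begin{enumerate}
\item[(a)] Their values of $\cgap$ differ by at most
 $32\tr\Gamma\;q(D^2)^R/(g-D)$.
\item[(b)] If one of them is $\kappa$-stable and the bound in (a) is at most
 $\kappa/2$, their values of $\gap$ differ by at most
 \[\frac{8(W+g)\tr\Gamma}{g\kappa}\,\frac{q_0^R}{\sqrt R}.\]
\item[(c)] There are a $d^6$ ion, a matrix $\Gamma$, and constants $c,\kappa>0$,
 all independent of $R$, with the following property. For every $R$, some pair of
 regular, $\kappa$-stable complexes with this ion and $\Gamma$ has values of $\gap$
 that differ by at least $c\,q_0^R/\sqrt R$.
\end{enumerate}
\end{theorem}

The proof is in the Supplementary Material. Parts (b) and (c) show that
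$q_0^R/\sqrt R$ is the exact order of the worst-case uncertainty left by $R$
shells. The same order governs polynomial approximation of the sign
function,\cite{EY} so an arbitrarily strong interaction on the metal leaves the
independent-electron rate intact. The two ligands that attain it are chains of more
than $R$ atoms. They differ only in the orbital energy of the terminal atom, much
as a donor substituent differs from an acceptor.

\begin{corollary}\label{co:net}
Consider a network that performs $L\ge1$ rounds of message passing along bonds and
then pools invariant atomic features symmetrically. Its inputs may include all
orbital energies and hopping integrals. For any width and any training, its
worst-case error in $\gap$ over regular, $\kappa$-stable complexes is at least
$c\,q_0^{2L}/(2\sqrt{2L})$, with $c$ and $\kappa$ as in Theorem~\ref{th:shell}(c).
\end{corollary}

\begin{proof}
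Take the two chains for $R=2L$, with congruent geometries. Bond both to the metal,
but let only one hybridize. As in the proof of Theorem~\ref{th:comp}, the other
does not affect the capped energies. Exchanging the two terminal atoms therefore
changes $\gap$ by at least $c\,q_0^{2L}/\sqrt{2L}$. After $L$ rounds, no atom has
received information from both the metal and a terminal atom. The exchange only
permutes the atomic features, and the prediction is unchanged. One of the two
errors is thus at least half the change in $\gap$.
\end{proof}

For $g=1.5$~eV and $W=25$~eV, each factor of ten in worst-case accuracy
asymptotically costs about 19 coordination shells. By contrast, one more node
reduces $w_K$ by a factor of more than 22. The plateau at five shells in
Ref.~\citenum{AM} is compatible with these results, because it concerns the average
error of one network on one data set. It does not imply that five shells determine
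$\gap$ for every complex.

\section{Concluding remarks}

For a correlated metal ion with closed-shell ligands, we have shown that a short
equivariant descriptor encloses the relaxed spin-switching energy in an explicit
interval throughout the screening range. The associated classifier discards no
candidate and is undecided only near the edges of the window. Its uncertainty can
be made arbitrarily small, whereas a message-passing network of fixed depth has a
positive error floor.

These are theorems about Eq.~\eqref{eq:H}, and they fall short of an empirical
improvement on the density functional data of Ref.~\citenum{AM}. We have not
measured the discrepancy $\eta$. It includes ligand correlation, spin-orbit
coupling, and any electronic rearrangement or crystal packing effect that the
parameters do not capture, and it could exceed the tolerance found above. Ligands
with $g\le D$ are not covered. The active-space calculation is also much more
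expensive than a network evaluation, although its size does not grow with the
molecule.

Theorem~\ref{th:comp}(b) offers a way to share that expense. A solved complex
determines $\cgap$ to within $4\tr M$ for every complex with the same $H_d$ whose
self-energies lie within $M$ of its own. The same bound converts errors in learned
self-energies into error bars on the switching energy. This makes $\Sigma^\pm$ a
natural training target for future equivariant models.

\section*{Supplementary Material}

This section proves Theorem~\ref{th:shell}. Let $T_R$ be the Chebyshev polynomial
and put
\[
 \tau(s)=T_R\!\left(\frac{W^2+g^2-2s}{W^2-g^2}\right).
\]
Then $|\tau|\le1$ on $[g^2,W^2]$, and $\frac12q(s)^{-R}\le\tau(s)\le q(s)^{-R}$ for
$s<g^2$. For real $y$, the sum $\sqrt{W^2+y^2}+\sqrt{g^2+y^2}$ lies between
$\sqrt{(W+g)^2+4y^2}$ and $(W+g)[1+y^2/(2gW)]$. Hence
\begin{equation}\label{eq:q}
 q_0\,e^{-y^2/(gW)}\le q(-y^2)\le\frac{q_0}{1+4y^2/(W+g)^2}.
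\end{equation}
We write $\Sigma^\pm(x)=V^\dagger f^\pm_x(h)V$, with
$f_x^\pm(\omega)=\theta(\pm\omega)/(|\omega|+x)$. Direct integration gives, for
$x>0$,
\begin{equation}\label{eq:f}
 f_x^\pm(\omega)=\int_{-\infty}^\infty\frac{dy}{2\pi}\,
 \frac{y^2\pm\omega x}{(\omega^2+y^2)(x^2+y^2)}.
\end{equation}

\begin{proof}[Proof of (a)]
A walk that starts and ends in shell 1 needs at least $2R$ steps to visit shell
$R+1$. The two complexes therefore have the same $V^\dagger p(h)V$ for every
polynomial $p$ of degree at most $2R-1$. If such a polynomial approximates
$f^\pm_x$ to within $\epsilon$ on $g\le|\omega|\le W$, then
\begin{equation}\label{eq:eps}
 -2\epsilon\Gamma\le\Sigma_B^\pm(x)-\Sigma_A^\pm(x)\le2\epsilon\Gamma .
\end{equation}

For $x>0$, insert the factor $1-\tau(\omega^2)/\tau(-y^2)$ in the integrand of
Eq.~\eqref{eq:f}. It cancels the denominator $\omega^2+y^2$ and produces a
polynomial $p$ of degree at most $2R-1$, with
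\begin{equation}\label{eq:err}
 |f_x^\pm(\omega)-p(\omega)|\le\int\frac{dy}{2\pi}\,
 \frac{y^2+|\omega|x}{(\omega^2+y^2)(x^2+y^2)}\,\frac1{\tau(-y^2)}
 \le\frac{2q_0^R}{g}.
\end{equation}
Equation~\eqref{eq:eps} extends to $x=0$ by continuity.

For $x=-\xi$ with $0<\xi\le D$, use $f^+_{-\xi}=1/(\omega-\xi)+f^-_\xi$ and its
mirror image. The polynomial $[1-\tau(\omega^2)/\tau(\xi^2)]/(\omega-\xi)$
approximates the first term to within $2q(D^2)^R/(g-D)$. Thus
$\epsilon=4q(D^2)^R/(g-D)$ serves for all $x\ge-D$. By Theorem~\ref{th:comp}(b),
each capped energy changes by at most $4\epsilon\tr\Gamma$, and $\cgap$ by at most
twice that.
\end{proof}

\begin{proof}[Proof of (b)]
The last estimate comes from integrating Eq.~\eqref{eq:key}, so it holds along the
whole path $H(t)$. Each of $\cE_\mathrm{LS}$, $\cE_\mathrm{HS}$, and $\cE_*$ moves
by at most $\kappa/4$. The path is therefore $\kappa/2$-stable throughout. The LS
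and HS energies are never capped, and their measures $P^\pm$ are supported on
$x\ge\kappa/2$.

For those $x$, the Cauchy--Schwarz inequality bounds the rational factor in
Eq.~\eqref{eq:err} by $2/(g\kappa)$. With Eq.~\eqref{eq:q} and
$(1+a)^R\ge1+Ra$, we may take
\[
 \epsilon=\frac{4q_0^R}{g\kappa}\int\frac{dy}{2\pi}\,\frac1{1+4Ry^2/(W+g)^2}
 =\frac{(W+g)\,q_0^R}{g\kappa\sqrt R}.
\]
Equations~\eqref{eq:key} and \eqref{eq:eps} now bound the change in $\gap$ by
$8\epsilon\tr\Gamma$.
\end{proof}

\begin{proof}[Proof of (c)]
We first construct the ligands. Let $g^2=s_0<\dots<s_R=W^2$ be the points at which
$\tau(s_j)=(-1)^j$. Take weights $p_j=1/R$, halved for $j=0$ and $j=R$. By discrete
Chebyshev orthogonality, the sum of $(-1)^jp_j$ times the value at $s_j$ vanishes
for every polynomial of degree below $R$. The odd signed measure
\[
 \nu=\sum_{j=0}^R(-1)^j\,\frac{g\,p_j}{2\sqrt{s_j}}
 \bigl(\delta_{\sqrt{s_j}}-\delta_{-\sqrt{s_j}}\bigr)
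\]
consequently has vanishing moments through degree $2R$. Its positive and negative
parts each have $R+1$ support points and the same mass $\mu\le1/2$.

After normalization, each part is the spectral measure at the first site of a
tridiagonal matrix of size $R+1$ with positive hoppings. Moments through degree
$2R$ fix every entry of that matrix except the last diagonal one. We thus obtain
two chains that obey Eq.~\eqref{eq:range} and differ only at the terminal site. Let
B correspond to the positive part and A to the negative part. Couple the first site
of each to metal orbital 5 with strength $v$.

Since $\nu$ is odd, Eq.~\eqref{eq:f} gives, for $x>0$,
\begin{equation}\label{eq:dsig}
 (\Sigma_B^\pm-\Sigma_A^\pm)_{55}(x)
 =\pm\frac{v^2}{\mu}\int\frac{dy}{2\pi}\,\frac{x\,k(y)}{x^2+y^2},
 \qquad k(y)=g\sum_j\frac{(-1)^jp_j}{s_j+y^2}.
\end{equation}
The expression $[1-\tau(s)/\tau(-y^2)]/(s+y^2)$ is a polynomial of degree $R-1$ in
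$s$, so it can be subtracted from $1/(s+y^2)$ without changing the sum. This leaves
$k(y)=[g/\tau(-y^2)]\sum_jp_j/(s_j+y^2)$. The weights add to one, and therefore
\begin{equation}\label{eq:k}
 \frac{g\,q(-y^2)^R}{W^2+y^2}\le k(y)\le\frac{2g\,q(-y^2)^R}{g^2+y^2}.
\end{equation}

Next we choose the ion. For $J>0$, let
\[
 H_d=U(N_d-6)^2-J\,\mathbf S_d^2-Jn_1+3J(n_4+n_5),
\]
where $N_d$, $\mathbf S_d$, and $n_a$ are the metal electron number, spin, and
orbital occupations. For large $U$, the ground states are one singlet and one
quintet, both at energy $-2J$. All other states lie at least $J$ higher. At $v=0$,
the same ground states of $H(t)$ are isolated by a gap of at least $\min(g,J)$.

The hybridization has norm $2v$ for every $R$ and $t$. For small $v$, the whole path
is thus regular and $\kappa$-stable with $\kappa=\frac12\min(D,J)$. Each lowest LS
or HS state lies within $O(v)$ of the corresponding unperturbed multiplet.
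Equations~\eqref{eq:key} and \eqref{eq:dsig} yield
\begin{equation}\label{eq:low}
 \frac{d\gap}{dt}=-\frac{v^2}{\mu}\int\frac{dy}{2\pi}\,
 k(y)\,[G_\mathrm{HS}(y)-G_\mathrm{LS}(y)],\qquad
 G_\mathcal S(y)=\int\frac{x\,(P^+-P^-)_{55}(dx)}{x^2+y^2}.
\end{equation}
Here $|G_\mathcal S|\le2/\kappa$. The function $G_\mathcal S$ is built from matrix
elements of $\mathrm{Re}\,(H-E+iy)^{-1}$ in the other charge sectors, where this
resolvent has norm at most $1/\kappa$. By the resolvent identity, $G_\mathcal S$
differs from its value at $v=0$ by $O(v)$, uniformly in $y$, $t$, and $R$.

At $v=0$, the spin sum makes $G_\mathcal S$ the same for all members of a multiplet.
Orbital 5 is empty in the singlet and singly occupied in the quintet. Reading off
the addition and removal energies gives
\[
 G_\mathrm{LS}(0)=-\frac{2}{U+9J/4}<0,\qquad
 G_\mathrm{HS}(0)=\frac1{U-3J/4}-\frac1{U+21J/4}>0 .
\]
We can therefore fix $v$, $y_0$, and $a_0>0$, independent of $R$ and $t$, such that
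$G_\mathrm{HS}-G_\mathrm{LS}\ge a_0$ for $|y|\le y_0$.

By Eqs.~\eqref{eq:q} and \eqref{eq:k}, that range contributes at least a positive
constant times $q_0^R/\sqrt R$ to the integral in Eq.~\eqref{eq:low}. The remaining
range contributes at most a constant times $q(-y_0^2)^R$ in magnitude, which is
exponentially smaller. Since $\mu\le1/2$, integration over $t$ proves the claim for
all $R$ from some $R_0$ on. For $R<R_0$, we use the pair built for $R_0$ and reduce
$c$.
\end{proof}

\end{document}
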